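\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{step}{Step}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\title[Tilting-cotilting classification of gentle algebras]{On tilting-cotilting equivalence classification of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{derived category, gentle algebra, tilting-cotilting equivalence}

\begin{document}

\begin{abstract}
We prove that derived equivalent gentle algebras are tilting-cotilting equivalent if their genus is zero, if their quivers have at most three cycles, and, apart from four explicit families, if their global dimension is finite. For quivers without oriented cycles only one of these families has to be excluded. We also find new gentle algebras which no tilt can change.
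\end{abstract}

\maketitle

\section*{Introduction and the main results}

We work over an algebraically closed field. Algebras are finite dimensional, basic and connected, and tilting modules are basic and have projective dimension at most one. Two algebras are tilting-cotilting equivalent if one is obtained from the other by repeatedly passing to the endomorphism algebra of a tilting or a cotilting module. Such algebras are derived equivalent~\cite{Hap}. We study the converse for gentle algebras, a class which is closed under derived equivalence~\cite{SZ}.

Let $\Lambda$ be a gentle $c$-cycle algebra, so that its quiver has $c-1$ more arrows than vertices, and let $\phi_\Lambda=[(n_1,m_1),\dots,(n_b,m_b)]$ be its Avella-Alaminos--Geiss invariant~\cite{AAG}. The integer $g=(c+1-b)/2$ is the \emph{genus} of $\Lambda$. For $c\le1$ it is classical that the two equivalences coincide. For $c=2$, Bobi\'nski and Malicki~\cite{BM} classified the algebras of genus $0$, which they call nondegenerate, up to both equivalences (see also~\cite{AA}). Their conjecture on genus $1$ was settled in~\cites{Ami,Bob}, so the equivalences coincide for $c=2$. The same is known for some classes related to cluster tilted algebras~\cites{BB,BG}.

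The derived equivalence classification is now complete for all $c$, by work of Lekili and Polishchuk~\cite{LP}, Amiot, Plamondon and Schroll~\cite{APS}, and Opper~\cite{Opp}. Their equivalences come from homeomorphisms of surfaces and do not provide tilting modules. Indeed, Ni~\cite{Ni} has recently found, for each $c\ge4$, derived equivalent gentle $c$-cycle algebras which are not tilting-cotilting equivalent, and further examples are due to Chang and Tang~\cite{CT}. Our aim is to show that this behaviour is exceptional. We need the following families.

\begin{itemize}
\item $\Lambda$ is \emph{flat} if $m_i=n_i+2$ for all $i$. This forces $g=1$.
\item $\Lambda$ is a \emph{two-path algebra} if it has exactly two maximal paths and each of them visits every vertex once. The examples of~\cite{Ni} and~\cite{CT} are of this form.
\item The \emph{necklace algebra} $N(k_1,\dots,k_m)$, where $k_1,\dots,k_m$ are positive and not all equal to $1$, has $m$ rows of vertices. The $i$-th row has $k_i$ vertices, consecutive ones being joined by two parallel arrows $\alpha$ and $\beta$, and an arrow $\gamma$ leads from its last vertex to the first vertex of the cyclically next row. The nonzero paths are the subpaths of the paths $\alpha\cdots\alpha\gamma\beta\cdots\beta$.
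\end{itemize}

\begin{theo}\label{T1}
Every algebra derived equivalent to a gentle algebra $\Lambda$ is tilting-cotilting equivalent to $\Lambda$, provided one of the following holds:
\begin{enumerate}
\item $g=0$;
\item $g=1$, and either $\Lambda$ is not flat or $n_i>0$ for at most two indices $i$;
\item $m_i\ne n_i+2$ for at least five indices $i$, and one of the numbers $n_i-m_i$ is positive or odd.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
Derived equivalent gentle algebras $\Lambda$ and $\Lambda'$ of finite global dimension and genus at least $2$ are tilting-cotilting equivalent, except possibly when
\begin{enumerate}
\item they are two-path algebras, or
\item one of them is a necklace algebra, or
\item $\phi_\Lambda$ has the form $[(1,m),(n,0)]$ or $[(1,m),(n,1)]$ and one of the two quivers has an oriented cycle.
\end{enumerate}
\end{theo}

By Theorem~\ref{T1}(1), $\phi_\Lambda$ is a complete tilting-cotilting invariant in genus $0$, which extends the main theorem of~\cite{BM} to any number of cycles. Since $c=2g+b-1$, and since a two-path algebra without oriented cycles is determined by its number of vertices, we also obtain the following.

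\begin{coro}
Derived equivalent gentle algebras are tilting-cotilting equivalent if $c\le3$. The same holds for every $c$ if their quivers have no oriented cycles, unless they are flat with $b\ge3$.
\end{coro}

By~\cite{Ni}, the bound $c\le3$ is optimal and two-path algebras have to be excluded. The next theorem implies that the flat algebras and the necklace algebras have to be excluded as well.

\begin{theo}\label{T3}
If $m\ge3$, then every algebra tilting-cotilting equivalent to $N(k_1,\dots,k_m)$ is isomorphic to it.
\end{theo}

We do not decide whether exception (3) of Theorem~\ref{T2} is necessary. Nor do we classify the two-path algebras, the flat algebras, or the algebras of infinite global dimension not covered by Theorem~\ref{T1}.

In Section~\ref{S1} we encode gentle algebras by words and collect operations realized by tilting. In Section~\ref{S2} we determine the algebras from which no vertex with a single arrow can be split off, and in Section~\ref{S3} we find normal forms for most of them. Section~\ref{S3} is a combinatorial counterpart of the classification of components of strata of differentials~\cites{KZ,Boi,CG} (see~\cite{BMQS} for the connection). The operation $\oplus$ and the strategy used there are modelled on those of Kontsevich and Zorich, but our proofs do not rely on these papers. Theorems~\ref{T1} and~\ref{T2} are proved step by step in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

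\section{Basic tools and auxiliary results}\label{S1}

By a \emph{diagram} we mean a finite family of nonempty words, each either linear, written $(U)$, or cyclic, written $[U]$, such that every letter occurs exactly twice and the graph with the words as vertices and the letters as edges is connected. If $h$ is an occurrence of a letter, then $\bar h$ is the other one. We often name an occurrence by its letter. A diagram without cyclic words is \emph{ordinary}.

An ordinary diagram $D$ defines a gentle algebra $\Lambda(D)$. Its indecomposable projective modules $P_e$ are indexed by the letters. The radical maps $P_e\to P_f$ have a basis formed by the pairs $(h,h')$, where $h$ is an occurrence of $e$ and $h'$ is a later occurrence of $f$ in the same word. The composition of $(h,h')$ and $(h',h'')$ is $(h,h'')$, and the other compositions vanish. Every gentle algebra arises in this way, the words being its permitted threads~\cite{OPS}.

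A diagram is a ribbon graph. Its \emph{corners} are the gaps between consecutive occurrences. The two ends of a linear word together form one corner, called \emph{marked}. Each occurrence $h$ gives a \emph{side} of its letter, leading from the corner before $h$ to the corner after $\bar h$. Corners and sides form cycles, called \emph{faces}, which the marked corners cut into \emph{threads}. Lengths count sides. For a face of length $L$ with $r$ marked corners we put $w=2r-L$. The face is a \emph{puncture} if $r=0$, \emph{frozen} if $r=L$, and \emph{open} otherwise. It is \emph{small} if $L=2$ and $r\le1$. A letter is \emph{frozen} if one of its occurrences ends a linear word and the other begins one, that is, if one of its sides is a thread.

If $D$ is ordinary, then $\phi_{\Lambda(D)}$ lists the pairs $(r,L-r)$ of its faces, $g$ is the genus of the ribbon graph, and $\sum(w+2)=4-4g$. The global dimension is finite if and only if there are no punctures~\cite{OPS}. Up to a global sign, the winding number $\omega$ of a simple closed curve, represented by a reduced closed walk, is the number of its passages through a word from an earlier to a later occurrence minus the number of the other passages. All winding numbers are even if and only if $D$ is bipartite. We use the classification in the following form.

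\begin{prop}[{\cite[Theorems 6.1 and 7.4]{APS}}]\label{inv}
The following data form a complete derived invariant of $\Lambda(D)$:
\begin{enumerate}
\item $\phi_{\Lambda(D)}$, and whether $D$ is bipartite;
\item if $g=1$, the greatest common divisor $\delta$ of all numbers $w+2$ and of $\omega(\alpha)$ and $\omega(\beta)$, where $\alpha$ and $\beta$ are simple closed curves meeting once;
\item if $g\ge2$, $D$ is bipartite and $w\equiv2\pmod4$ for all faces, the Arf invariant of the quadratic form modulo $2$ given on simple closed curves by $q=\omega/2+1$.
\end{enumerate}
\end{prop}

A \emph{block} is a linear word $(A)$ such that $A$ is a proper factor of another word, its \emph{host}. A \emph{leaf} is a block of length one. We consider three kinds of \emph{moves}.

\begin{itemize}
\item Let $X$ be a nonempty proper set of letters such that no linear word of length greater than one ends with a letter of $X$. If the diagram is not ordinary, we require $|X|=1$. The \emph{shift} of $X$ takes each maximal factor in the letters of $X$ which is followed by an occurrence $h$ and puts it directly after $\bar h$. The shift of one letter is called its \emph{flip}.
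\item If a block $A$ is followed in its host by $h$, then its \emph{slide} puts this copy of $A$ directly after $\bar h$.
\item The \emph{reflection} of $e$ replaces $(Ue),(Ve)$ by $(eU),(eV)$, or $(Ue),[Ve]$ by $[Ue],(eV)$.
\end{itemize}

The inverse moves, called \emph{backward}, are obtained by reading all words from the right. We write $\sim$ for the equivalence generated by the moves. Moves preserve the genus and bipartiteness, and they match the faces so that $r$ and $L$ are preserved. We regard faces and cyclic words as labelled, and $\sim$ as respecting the labels. The flip of a letter which is not a leaf also preserves the frozen letters and the lengths of the threads. A diagram is \emph{reducible} if flips, slides and reflections, in either direction, lead from it to a diagram with a leaf.

\begin{lemm}\label{real}
If $D\sim D'$ are ordinary, then $\Lambda(D)$ and $\Lambda(D')$ are tilting-cotilting equivalent.
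\end{lemm}

\begin{proof}
Reflections are the Hughes--Waschb\"usch reflections, which are tilting-cotilting equivalences by~\cite{TW} (see~\cite[Section 1]{BM}).

For the other moves we use~\cite[Theorem 3.8]{Sot}, which extends a result of~\cite{CS} and reads as follows in our notation. Suppose that every word either ends with a letter outside $X$ or has all its letters in $X$. For $e\in X$ let $T_e$ be the cone of the map $P_e\to\bigoplus P_y$ having one component for each occurrence of $e$ in a word of the first kind, $y$ being the next letter outside $X$. Then the $T_e$ and the $P_y$ with $y\notin X$ form a tilting complex, and the diagram of its endomorphism algebra is given by the rule defining shifts. In the case of a shift the above maps are injective, so this complex is a tilting module.

Now let $A=a_1\cdots a_k$ be a block followed by $c$. We apply the quoted result to $X=\{a_1,\dots,a_k\}$ and then shift $\{a_2,\dots,a_k\}$ backward. Up to renaming the letters, the outcome is the slide of $A$. The new summands of the tilting complex are the cone of $\gamma\colon P_{a_1}\to P_c$ and, for $j\ge2$, the cocone of $T_{a_1}^2\to T_{a_j}$. After cancelling a copy of $P_c$, the latter is the cone of
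\[
P_{a_1}^2\to P_{a_j}\oplus P_c,\qquad(\xi,\eta)\mapsto(\beta_j\xi+\alpha_j\eta,\ \gamma\eta),
\]
where $\alpha_j$ comes from the word $(A)$, while $\beta_j$ and $\gamma$ come from the host. Since $a_1$ begins $(A)$, the maps $\beta_j$ and $\gamma$ are injective. Hence we again have a tilting module.
\end{proof}

\begin{lemm}\label{split}
Suppose that a diagram has a word $(a_1\cdots a_k)$ and that another word has a factor $a_1\cdots a_jZa_{j+1}\cdots a_k$, where $0<j<k$ and $Z$ is nonempty. Then flips of the letters $a_i$ turn the first word into a leaf.
\end{lemm}

\begin{proof}
Flip $a_j,\dots,a_1$, and then flip $a_{j+2},\dots,a_k$ backward. Each flip removes one letter from the first word.
\end{proof}

We write $C+A$ for a diagram obtained from $C$ by inserting a new block $A$ at a corner of a given face $F$. Slides and reflections carry $A$ around $F$, so the choice of the corner is immaterial.

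\begin{lemm}\label{lift}
Let $C'$ be obtained from $C$ by a move. If $A$ is a leaf, then $C+A\sim C'+A$. If $A$ is arbitrary and the move is a flip, a slide or a reflection, then such moves lead from $C+A$ to $C'+A$, unless the move is a slide and $C+A$ is reducible.
\end{lemm}

\begin{proof}
By symmetry we consider forward moves. At a marked corner we put $A$ at the beginning of the word. Reflections then commute with the insertion. So does the shift of $X$ if $A$ is a leaf and we add it to $X$.

The flip of $e$, where $e$ is not a leaf, commutes with the insertion unless $A$ directly follows $e$. This can be avoided unless $F$ is a puncture of length one, in which case we have a factor $eAec$. Flipping $e,a_1,\dots,a_k$ then produces the block $A'=ea_1\cdots a_{k-1}$ and the factor $\bar c\,a_kA'a_k$, which is $C'+A$ up to renaming.

The slide of a block $B$ commutes with the insertion if $A$ lies neither in the word $(B)$, nor inside or directly after the other copy of $B$. This can be arranged unless all corners of $F$ lie in $(B)$ or inside that copy. In this case $F$ contains the marked corner of $(B)$ and an inner corner of the copy, so $C+A$ is reducible by Lemma~\ref{split}. If $A=p$ is a leaf, then we put it at the end of $(B)$ and flip the letters of $B$ from last to first. This gives $C'+A$, with the word $(pB)$.
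\end{proof}

The \emph{doubling} of a letter $e$ replaces its occurrences by $ee'$ and $e'e$. The \emph{opening} of a cyclic word $[Ue]$ at $e$ replaces this word by $(e'Ue)$ and $\bar e$ by $e'e$. These operations create one small face, with $r=0$ and $r=1$, respectively, and leave $r$ and $L$ of the other faces unchanged. Every small face with two different letters arises in this way. The \emph{collapse} of a diagram is obtained by undoing doublings and then openings as long as possible, except that we stop on reaching two words joined by two edges. So the collapse has no small faces, unless it consists of two words joined by at most two edges.

\begin{lemm}\label{coll}
Ordinary diagrams with the same faces and equivalent collapses are equivalent. A diagram with a reducible collapse is reducible.
\end{lemm}

\begin{proof}
In a doubling with a factor $ee'c$, the flip of $e'$ gives the doubling of $c$. In an opening $(e'cUe)$, the flip of $e'$ gives the opening at $c$. Hence, up to flips, these operations do not depend on where they are performed, and any two of them commute.

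It remains to lift a move through one operation. The move commutes with the operation if the latter is performed at a letter which is not moved. This can be arranged except in two cases. First, if $[e]$ is opened, then the flip of $e$ lifts to the slide of $e'e$. Second, the reflection of $e$ in $(Ue),[Ve]$ lifts to its reflection in $(Ue'e),(e'Ve)$, and the outcome $(eUe'),(ee'V)$ is an opening of $[Ue],(eV)$. Finally, a leaf survives an operation performed at another letter.
\end{proof}

The last operation of this section will be called a \emph{transfer} at $x$.

\begin{lemm}\label{transfer}
Suppose that a face $F$ of $C$ contains consecutively a side of $x$, an unmarked corner, a side of $a$, a marked corner and a side of $b$, where $a,b\ne x$. Let $F'$ contain the other side of $x$. Move the end of $x$ lying at the unmarked corner past $a$ and $b$, and call the result $C'$. Then $C$ with a leaf in $F'$ is equivalent to $C'$ with a leaf in $F$.
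\end{lemm}

Thus the sides $a$, $b$ and the marked corner between them are cut out of $F$ and inserted in front of the other side of $x$. We allow $F=F'$. If $F\ne F'$ and $F$ has length at least $3$, then the condition $a,b\ne x$ is automatic.

\begin{proof}
We have a word $(b\cdots a)$ and an occurrence $h$ of $x$ directly before $\bar a$. Put the leaf $p$ directly after $\bar h$. After one flip, $x$ ends both this word and the word $(px)$. Reflect $x$ and flip it again. Now $h$ follows $\bar b$, and $p$ is a leaf preceding $\bar h$.
\end{proof}

\section{Irreducible diagrams}\label{S2}

A \emph{link} is a nonempty word which ends one linear word and begins another. A \emph{necklace} is a diagram $(B_1B_2),(B_2B_3),\dots,(B_mB_1)$ in which some $B_i$ has length at least $2$. It defines a necklace algebra. If instead all $B_i$ have length one, then we call the diagram a \emph{circle}. A \emph{lollipop} is a circle with a block of length at least $3$ inserted in its puncture. The classes of necklaces and of lollipops are closed under flips, and necklaces are closed under all moves.

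We call the corner between $B_i$ and $B_{i+1}$ a \emph{middle corner}. Tracing the faces of a necklace gives the following. The middle corners before and after a $B_i$ of odd length lie in the same face. If $e>0$ of the $B_i$ have even length, then there are $e$ faces. Each of them contains a middle and a marked corner, and has an even $w\le-2$. In this case $g=1$ if and only if all $B_i$ have length at most $2$, and then the algebra is flat. If $e=0$, then there is one puncture, containing all middle corners, and one other face, for which $L-r=\sum(|B_i|-1)=2g$. In both cases a thread of length less than $4$ runs along a single $B_i$ of length $1$ or $3$.

\begin{prop}\label{irr}
The collapse of an irreducible diagram has no open faces, or has one word, or has two words and is bipartite, or is a necklace, or is a lollipop.
\end{prop}

We need two lemmas. For a linear word $v$, let $\sigma(v)$ be the word containing the other occurrence of the first letter of $v$. We define $\tau(v)$ in the same way using the last letter.

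\begin{lemm}\label{drain}
If a linear word $u$ is not in the image of $\sigma$, or not in the image of $\tau$, then flips turn $u$ into a block, unless the diagram has two words and is bipartite.
\end{lemm}

\begin{proof}
We treat $\sigma$. Among the diagrams obtained by flips in which $u$ is not in the image of $\sigma$, choose one with $u$ shortest. All flips below keep $u$ outside this image. Let $a$ be the first letter of $u$. It is not a loop. There are no loops at $u$ at all, since flipping the first one backward would shorten $u$. We call the occurrences outside $u$ of the letters of $u$ \emph{outer}, and the letters not occurring in $u$ \emph{foreign}.

(a) No outer occurrence other than $\bar a$ directly follows a foreign letter. Otherwise its backward flip would shorten $u$.

(b) No cyclic word $s$ consists of outer occurrences, unless $u$ and $s$ are the only words. Otherwise some letter $e$ of $s$ is adjacent in $u$ to a letter not in $s$, and we flip $e$ towards that letter. This shortens $u$ if $|s|=1$. If $|s|>1$, then it shortens $s$ without changing $|u|$, and we repeat.

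(c) Consequently, the outer occurrences form one factor $A'$, which begins with $\bar a$ and follows a foreign letter. Suppose that $u\ne(A')$, and write $u=(Sc\cdots)$ and $A'=Sd\cdots$ with $c\ne d$. Flip the letters of $S$ from last to first. The length of $u$ is unchanged, but now $u$ begins with $c$ and $A'$ with $d$, contrary to (a).
\end{proof}

\begin{lemm}\label{neck}
Let $D$ have an open face, no small faces, and at least two words, and let $D$ not be bipartite with two words. If no diagram obtained from $D$ by flips has a block, then $D$ is a necklace.
\end{lemm}

\begin{proof}
By Lemma~\ref{drain}, both $\sigma$ and $\tau$ permute the linear words in every diagram obtained from $D$ by flips. Since there is an open face, the first letter of some linear word $u$ is not frozen. Flips preserve this property, and we may assume that no flips shorten $u$.

(1) \emph{There are no loops at $u$.} Suppose there are. By minimality, an occurrence of a loop which is followed in $u$ by a non-loop belongs to the last letter of $u$, and dually. As $u$ contains non-loops, $u=(AMA')$, where $M$ consists of non-loops, $A$ and $A'$ consist of loops, and $A$ and $A'$ have the same first letter and the same last letter. Flipping their common prefix as in (c) above shows that $A=A'=a_1\cdots a_k$. Here $k\ge2$, since $a_1$ is not frozen.

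Let $x$ be the last letter of $M$. As $\tau(u)=u$, it ends no word, so we may flip it. One occurrence lands after the first $a_1$. If the other lands outside $u$, then $|u|$ is unchanged and the loop $a_1$ is followed by a non-loop, a contradiction. Otherwise it lands after a letter $y$ of $M$. The letter $y$ did not directly precede $x$, because there are no small faces. Hence a second flip takes this occurrence out of $u$ and puts the first one after the second $a_2$. Now $|u|$ is minimal again, and $a_2$ is followed by a non-loop without being the last letter, a contradiction.

(2) \emph{We have $u=(BC)$ for links $B$ and $C$ with $|B|\ge2$.} Arguments (a) and (b) above and their duals apply. Thus every maximal factor of outer occurrences begins with the first letter of $u$ or begins a linear word, and it ends with the last letter of $u$ or ends a linear word. Exactly one such factor begins a word, and exactly one ends a word. If there were only one factor, $D$ would be bipartite with two words. So there are two: a factor $B$ which follows a foreign letter, and a factor $C$ which begins a word. By (c), $B$ is a prefix of $u$. It does not contain the last letter of $u$, hence it ends a word. Then $C$ does not end a word, and dually $C$ is a suffix of $u$. Finally $|B|\ge2$, since the first letter of $u$ is not frozen.

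(3) Suppose that $v_0=(PB_0)$ and $v_i=(B_{i-1}B_i)$, $1\le i\le j$, are different words, where $B_0,\dots,B_j$ are links, $B_{j-1}=b_1\cdots b_k$ with $k\ge2$, and $B_0,\dots,B_{j-2}$ have length one. We claim that $P$ is a link. Starting from (2) and following the $\sigma$-orbit of $u$, this claim proves the lemma.

The word $P$ is nonempty, as there are no blocks. Let $h$ be its last occurrence and $x$ the corresponding letter. We first show that \emph{$\bar h$ ends a linear word}. If not, then $x$ lies in none of the $B_i$, and we flip it $j+1$ times. The occurrence $h$ visits the middle corners of $v_1,\dots,v_{j-1}$, then the corner after $b_1$ in $v_j$, and then the corner after $b_2$ in $v_{j-1}$. The occurrence $\bar h$ can enter $v_1,\dots,v_j$ or the links only along the same route, and not ahead of $h$. All these flips are allowed: if $\bar h$ ended a word while $h$ lies in $v_i$, $i\ge1$, then $\tau$ would take the value $v_i$ twice. Now flip $b_3,\dots,b_k$ backward, so that $x$ ends $v_{j-1}$. Since $v_j$ is in the image of $\tau$, the occurrence $\bar h$ lies in $v_j$. So it was exactly one step behind $h$, and $x$ bounded a small puncture, a contradiction.

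Let $t$ be the word ending with $\bar h$, and let $S$ be the longest common suffix of $P$ and $t$. Then $t\ne(S)$, as there are no blocks. If $S=P$, we are done. Otherwise $P=\cdots cS$ and $t=(\cdots dS)$ with $c\ne d$. Since $\tau(t)=v_0$, the occurrence $\bar c$ ends no word. Flip the letters of $S$ backward, from first to last. Only $t$ changes its last letter, so $\tau(t)$ is unchanged and $\bar d$ lies in $v_0$. Thus neither $c$ nor $d$ lies in a link $B_i$, and the configuration of (3) persists. Now $P$ ends with $c$, and $\bar c$ ends no word. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{irr}]
We use induction on the number of words. By Lemmas~\ref{coll} and~\ref{neck} it suffices to show that an irreducible diagram $D=C+A$ without small faces is a lollipop. Here $|A|\ge3$, since a block of length $2$ bounds a small face. Let $F$ be the face of $C$ containing $A$. By Lemma~\ref{lift}, $C$ is irreducible and has no linear word of length one, because $A$ could be moved away from such a word. Hence the collapse of $C$ is on our list. Only $F$ can be small in $C$, and inspection of the list gives two facts. First, $C$ has no thread of length $2$, except possibly $F$. Second, the middle side of a thread of length $3$ does not belong to a frozen letter. (For a bipartite diagram with two words, such a letter would give two opposite sides of a face of length $4$, which is impossible.)

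Let $x$ be a letter with a side in $F$, and let $s$ be its other side. Suppose that the two corners following $s$ are unmarked. Put $A$ directly after the occurrence of $x$ at which the side in $F$ ends, and flip $x$ twice. This occurrence lands between $a_2$ and $a_3$ in the host. The other one does not land in $(A)$, since then $x$ would bound a small puncture. So $D$ is reducible by Lemma~\ref{split}, a contradiction. Dually, one of the two corners preceding $s$ is marked.

Therefore $s$ is a thread, or the middle side of a thread of length $3$. In the second case $x$ is not frozen, so it can be flipped in $C$ in at least one direction. This makes $s$ the first or the last side of its thread, and by Lemma~\ref{lift} we get the same contradiction. Thus every side of $F$ belongs to a frozen letter whose other side is a thread. It follows that each corner of $F$ is the middle of a word formed by two frozen letters. So $C$ is a circle and $F$ is its puncture.
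\end{proof}

\section{Normal forms}\label{S3}

We call a diagram \emph{closed} if it has at least two letters and no open or small faces. In a closed diagram every non-frozen letter can be flipped. In this section, up to Lemma~\ref{rot}, $\sim$ refers to flips only.

A \emph{hole} is a frozen face, of \emph{weight} $r+2$, or a cyclic word, of weight $2$. A \emph{cap} is a loop bounding a puncture of length one; its weight is $1$. The remaining punctures are \emph{tiles}, of weight $L-2$. We record each tile as the cyclic word of its sides, writing $\bullet$ for a frozen letter. These words determine the diagram, and the flip of $x$ takes the form
\begin{equation}\label{flip}
xa\cdots xb\ \longmapsto\ bx\cdots ax,
\end{equation}
whether or not the two sides of $x$ lie in one tile. If they are adjacent, the rule is $xxb\mapsto bxx$, and for a cap it is $xb\mapsto bx$. We say that the flip of $x$ \emph{uses} the corners, at most two, which follow the occurrences of $x$. It commutes with inserting new letters at other corners.

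The word of a diagram with one tile is called a \emph{polygon}; we also allow polygons with fewer than three sides. A letter appearing twice in it is a \emph{chord}. The two \emph{counts} of a chord are the numbers of sides lying strictly between its two sides. The genus is positive if and only if two chords cross. A \emph{dissection} of a polygon is obtained by cutting it into tiles with new, noncrossing letters, called diagonals. Every closed diagram is a dissection of a polygon, because its tiles are connected through non-frozen letters.

For a polygon $H$ put $\nu(H)=|H|+2$. If $H=UV$ and $|U|=a-1$, then we put
\[
H\oplus a=xyUxyV.
\]
Flipping $y$ and $x$ (or $y,x,y$, if $U$ or $V$ is empty) moves both copies of $xy$ one step along $H$. So the class of $H\oplus a$ does not depend on the choice of $U$. Given holes and caps, we fix a polygon $H_0$ of genus $0$ having them. Then $\nu(H_0)$ is the sum of their weights.

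A closed diagram of positive genus is \emph{hyperelliptic} if it has an automorphism exchanging the two occurrences of every non-frozen letter. This property is preserved by flips and by deleting non-frozen letters. Such a diagram has no caps, at most two holes, and either one tile or two tiles of equal weight. A polygon is hyperelliptic if and only if it has no caps and every chord has equal counts.

\begin{prop}\label{normal}
A closed diagram $G$, assumed not to be hyperelliptic if $g\ge2$, is equivalent to every dissection, with the same weights of tiles, of one of the following polygons:
\begin{enumerate}
\item $H_0$, if $g=0$;
\item $H_0\oplus a$, where $a<\nu(H_0)$ divides all weights, if $g=1$;
\item $H_0\oplus1\oplus\dots\oplus1$, if $g\ge2$ and $G$ is not bipartite;
\item $K_2=H_0\oplus2\oplus\dots\oplus2\oplus2$ or $K_4=H_0\oplus2\oplus\dots\oplus2\oplus4$, if $g\ge2$ and $G$ is bipartite.
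\end{enumerate}
The polygon $K_4$ is needed only if the weights of all tiles are divisible by $4$, and either so are the weights of all holes, or the holes are just two cyclic words.
\end{prop}

The proof uses four lemmas.

\begin{lemm}\label{diss}
Dissections of equivalent polygons into tiles of the same positive weights are equivalent.
\end{lemm}

\begin{proof}
We use induction on the number of tiles. Flipping a diagonal rotates it inside the union of its two tiles. Fix tiles $T$ and $T'$. Rotating the first diagonal on the way from $T$ to $T'$ eventually makes the second one a side of $T$. So we may assume that in both dissections $T$ and $T'$ share a diagonal $x$. After deleting $x$ the two diagrams are equivalent by induction, and all positions of $x$ in the merged tile are related by flips. It remains to lift the flip of a letter $e$.

We rotate $x$ so that its ends avoid the corners used by $e$. At most four positions are forbidden, so this is possible if the merged tile has length at least $5$. For length $4$ it fails only if the two sides of $e$ are adjacent in it. Then $[e]$ is a word, and we may assume that another word has a factor $xexc$. Flipping $x$ and then $e$ gives the word $[x]$ and the factor $\bar c\,exe$, as required.
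\end{proof}

The same count shows that $H\sim H'$ implies $H\oplus a\sim H'\oplus a$ if $|H|\ge5$. This covers all $H$ of positive genus other than $xyxy$, which is alone in its class. The implication also holds if $H$ has genus $0$, $|H|\le4$, and $a$ divides the weights of its holes and caps. Indeed, either $H$ is alone in its class, or $a=1$ and $|H|\ge3$, or $a=2$ and $H=yyzz$. In the last two cases the used corners can be avoided.

\begin{lemm}\label{euclid}
Let $x$ and $y$ be crossing chords of a polygon $G$, let $s$ be a count of $x$ and $t$ a count of $y$, and let $H$ be the polygon of the diagram obtained by deleting $x$ and $y$. Then $G\sim H\oplus\gcd(s,t,\nu(H))$. In particular, $H\oplus a\sim H\oplus\gcd(a,\nu(H))$.
\end{lemm}

\begin{proof}
Up to reversal, $G=xAyBxCyD$ with $s=|AyB|$ and $t=|BxC|$. A flip of $x$ rotates the words $AyB$ and $CyD$ cyclically. After $|C|$ flips $C$ is empty, and $t$ has been replaced by its residue modulo $s$ in $\{1,\dots,s\}$. If this residue is $s$, then $A$ is empty too and we have $H\oplus s$. The Euclidean algorithm thus gives $H\oplus e$ with $e=\gcd(s,t)$. We repeat the argument with the counts $e$ and $\nu(H)-e$.
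\end{proof}

\begin{lemm}\label{low}
A polygon $H$ of genus $0$ is equivalent to $H_0$. Moreover, $H\oplus a\sim H_0\oplus a'$, where $a'$ divides $a$ and the weights of all holes and caps.
\end{lemm}

\begin{proof}
By a \emph{piece} we mean a cap or a factor $z\bullet\cdots\bullet z$ with $r\ge0$ frozen sides. A flip moves a piece one step along the rest of the polygon. Fix one hole. Unless $H$ consists of this hole alone, it has a piece which does not enclose this hole. Flips of the rest of $H$ can be lifted, since the piece can be kept away from the used corners if the rest has at least three sides, and otherwise the rest is alone in its class. By induction all other holes and all caps become pieces attached to the fixed hole, in any prescribed positions. This proves the first claim.

By Lemma~\ref{euclid} we may assume that $a$ divides $\nu=\nu(H)$, so $a\le\nu/2$. Let $a\ge2$. If $H$ has a cap, we place it at the end of $U$ and flip it twice. This lowers $a$ by one, so we reach $a=1$. Otherwise let $z$ be a chord of $H$ with a count $s$. Its larger count is at least $\nu/2-2\ge a-2$, so we may choose $U$ containing exactly one side of $z$. Then $z$ crosses $x$ and has count $s+2$. If $a\nmid s+2$, then Lemma~\ref{euclid} replaces $a$ by a proper divisor, and $H$ by another polygon of genus $0$. Eventually $a$ divides $\nu$ and all numbers $s+2$. The latter are the total weights of the holes on one side of a chord, so $a$ divides the weight of each hole. Now we may replace $H$ by $H_0$.
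\end{proof}

\begin{lemm}\label{high}
Proposition~\ref{normal} holds for polygons $G$ of genus $g\ge2$.
\end{lemm}

\begin{proof}
We first show that $G\sim H\oplus a$ with $a\le2$. If all chords which cross another chord have equal counts, then $G$, not being hyperelliptic, contains a piece. Moving this piece past a side of such a chord makes its counts different. So by Lemma~\ref{euclid} we have $G\sim H\oplus a$, where $a$ divides $\nu=\nu(H)$ and $a\le\nu/3$. We may assume that $H=zwVzwW$ with $|V|\ge|W|$. If $a\ge3$, then $|V|\ge\nu/2-3\ge a-2$. We write $V=V'V''$ with $|V'|=a-2$, and get
\[
G\sim z\,xy\,wV'\,xy\,V''zwW.
\]
Here $z$ and $w$ have counts $|V|+5$ and $|V|+3$, and Lemma~\ref{euclid} gives the claim.

We write $(b,a)$ for $H\oplus b\oplus a$. If $a+b\le\nu(H)$, then the two operations can be performed on disjoint factors of $H$. Hence $(b,a)\sim(a,b)$. Applying Lemma~\ref{euclid} in both positions, we may in this case replace each of $a$ and $b$ by a number dividing both it and $4$. Moreover,
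\begin{equation}\label{rel}
(b,a)\sim(b-2,a+2)\quad\text{if } b\ge3 \text{ and } a+b\le\nu(H).
\end{equation}
Indeed, moving $zw$ two steps in $zwV'V''zw\,xyUxy$, where $|V'|=2$, gives $V'zwV''xy\,zwUxy$. Finally $(1,2)\sim(1,1)$ for every $H$, as shown by the flips of $w$, $x$, $x$:
\[
zwzxywxy\mapsto zxwxyzwy\mapsto zyxwxzwy\mapsto zyzxwxwy.
\]

Now $G\sim H\oplus b_1\oplus\dots\oplus b_{g-1}\oplus a$, where $H$ has genus $0$, $a\le2$, and $b_i$ is a proper divisor of $\nu_i=\nu(H)+4(i-1)$. We commute $a$ to the left. This is possible except at the last stage when $\nu_1=2$, and then $b_1=1$. Afterwards all entries divide $4$, and an entry $4$ can stand only at a place $i+1$ with $\nu_i\ge8$. So the inequalities needed below hold.

An entry $1$ turns its neighbours into $1$, because $(2,1)\sim(1,2)\sim(1,1)$, and in $(1,4)\sim(4,1)\sim(2,3)$ the entry $3$ can be replaced by $1$. Thus whenever an entry $1$ appears, we reach (3) with the help of Lemma~\ref{low}. Suppose that this never happens. We commute the entries $4$ to the right and remove them in pairs, using $(4,4)\sim(2,6)\sim(2,2)$. By Lemma~\ref{low} we reach $K_2$ or $K_4$, there are no caps, and all holes have even weight. So $G$ is bipartite. If the weight of some hole is not divisible by $4$ and $\nu_1\ge6$, then we commute the entry $4$ to the first place, where Lemma~\ref{low} turns it into $2$. If such a hole exists and $\nu_1=4$, then the holes are two cyclic words.
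\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
By the previous lemmas we may assume that $g\ge1$ and that $G$ has several tiles. Let $G$ be a dissection of $H\oplus a$, and let $d$ be the weight of a tile. By Lemma~\ref{diss} we may assume that this tile is cut off by one diagonal $z$ and contains exactly one copy of $xy$. Deleting $x$ and the diagonals other than $z$ leaves a polygon, which consists of $H$ and the crossing chords $y$ and $z$, with counts $d$ and $a$. Hence $G$ is also equivalent to a dissection of
\begin{equation}\label{tile}
H\oplus\gcd(a,d,\nu(H)).
\end{equation}

Together with Lemma~\ref{low} this proves (2). If $H\oplus a$ is hyperelliptic, then $a=\nu(H)/2$. In that case either $G$ has two tiles of weight $a$, and is hyperelliptic, or \eqref{tile} is not hyperelliptic for some $d$. So for $g\ge2$ we may apply Lemma~\ref{high}. Applying \eqref{tile} to the last entry of $K_2$ or $K_4$, we obtain an entry $1$ if some $d$ is odd, and $K_2$ if some $d\equiv2\pmod4$. It remains to note that a dissection of $K_2$ or $K_4$ into tiles of even weights is bipartite, while the polygon in (3) is not.
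\end{proof}

For a diagram $C$, let $C^\circ$ be obtained by making all words cyclic. If we number the sides of every tile, then rule \eqref{flip} changes only the letters written at the numbered places. So it also identifies the corners before and after a flip.

\begin{lemm}\label{rot}
Let $C$ have no frozen or small faces. Assume that $C$ is a single linear word, or is bipartite and consists of two linear words, or is bipartite and has exactly one linear word. The class of $C$ is not changed if all marked corners are moved one step along their faces, nor if a flip of $C^\circ$ is performed while the marked corners keep their places.
\end{lemm}

\begin{proof}
In the first two cases we shift all letters which end no word. This sends $(UxVx)$ to $(xVxU)$, sends $(Ux),(Vx)$ to $(xV),(xU)$, and sends $(UyU'x),(VxV'y)$ to $(yV'xV),(xU'yU)$. Up to renaming, each marked corner has moved one step back. In the third case a reflection has the same effect.

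A flip of $C^\circ$ is a flip of $C$ if it uses no marked corner, so it suffices to rotate the marked corners away from the used ones. One marked corner lies in a face of length at least $3$, and there is no obstacle. For two marked corners in different faces, which have length at least $4$, at most half of the positions are forbidden. If they lie in one face, at most four positions are forbidden, which settles length at least $6$. In a face of length $4$ the marked corners are adjacent. If both used corners lie in this face, they are adjacent too, because they belong to different words. So a free position exists.
\end{proof}

\section{Completeness of the list of exceptions}\label{S4}

Let $\Lambda=\Lambda(D)$ and $\Lambda'=\Lambda(D')$ be derived equivalent. Assume that either Theorem~\ref{T1} applies to them, or they satisfy the hypotheses of Theorem~\ref{T2} and none of its exceptional conditions. By Lemma~\ref{real} it is enough to show that $D\sim D'$.

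A \emph{trunk} of $D$ is a diagram $E$ with the least number of words such that $D$ is equivalent to a diagram obtained from $E$ by successively inserting leaves. By Lemma~\ref{lift} a trunk is irreducible. Inserting a leaf increases $r$ by $1$ and $L$ by $2$, and does not change $w$, bipartiteness, $\delta$ or the Arf invariant. We choose trunks $E$ and $E'$ and identify the faces of $D$, $D'$, $E$ and $E'$, so that $D$ and $D'$ have the same $r$ and $L$. We say that a face \emph{has a leaf} if it has more marked corners in $D$ than in $E$. If the global dimension is finite, every puncture of $E$ has a leaf.

By Lemmas~\ref{lift} and~\ref{coll}, it suffices to choose the trunks so that their collapses $C$ and $C'$ are equivalent. A transfer into a face which has a leaf yields another trunk. Its collapse must therefore be on the list of Proposition~\ref{irr}. The collapses with one letter, or with two words joined by two edges, have genus $0$ and are determined within this list by the numbers $w$. We disregard them, so that $C$ and $C'$ have no small faces.

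\begin{step}
We may assume that $\Lambda$ is not flat.
\end{step}

\begin{proof}
Let $\Lambda$ be flat. Then $C$ has at most two faces, all with $w=-2$. By Proposition~\ref{irr}, $C$ is either $(U),(U)$ with $|U|\in\{3,4\}$, or a necklace with one or two $B_i$ of length $2$ and the others of length $1$. We have $\delta=0$ in the first case, and $\delta$ is the number of words in the second. So $C$ is determined by $\delta$ and by the numbers of its marked corners in the faces.

If these numbers differ for $E$ and $E'$, we transfer a marked corner of $E$ from the face where it has too many to the other one, which has a leaf. We take for $x$ the first letter of a $B_i$ of length $2$, or the last but one letter of $U$. If the receiving face is small, we realize it by doubling $x$.
\end{proof}

\begin{step}
We may assume that neither $C$ nor $C'$ is a lollipop or a necklace with at least three words.
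\end{step}

\begin{proof}
We start with an observation. Let $C$ be such a necklace with a link $B=b_1\cdots b_k$, $k\ge3$. Then \emph{neither a small face nor the face of the middle corner after $B$ has a leaf}. Otherwise we could transfer, at $x=b_{k-1}$, the marked corner of the word ending with $B$; for a small face we first double $x$. Afterwards the last letter of this word lies in no link. The face losing the corner had $L\ge5$ and $L-r\ge2$, so it becomes neither small nor frozen. Hence the result is not on the list of Proposition~\ref{irr}.

(1) Let $g=1$. Then $C$ is a lollipop with a block of length $3$ or $4$, or a necklace with one link of length $3$ and the others of length $1$. Exactly one face has $w+2>0$, and for this face $w>0$. The curves formed by two consecutive letters of the block or of the long link have winding number $0$, so $\delta=w+2$. For a closed diagram we have $\delta=a<\nu(H_0)$ by Proposition~\ref{normal}(2); see the beginning of the next proof. So $C'$ has one of the three forms as well.

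By the observation, the necklace occurs only if $D$ has a single face with marked corners, and then no lollipop occurs. In each case $C$ is determined by which face is open. If $C$ and $C'$ are lollipops with different open faces, then the open face of one of them is a small puncture of the other trunk, and it has a leaf. A transfer into this puncture makes the open faces agree. So $D\sim D'$.

Now let $g\ge2$. Condition (3) of Theorem~\ref{T1} fails for necklaces and lollipops, so the global dimension is finite.

(2) Let $C$ be a necklace. It has a link of length at least $3$. Since $\Lambda$ is not a necklace algebra, some face has a leaf. By the observation it is not small, and we may choose it to contain a middle corner. Among all trunks which are necklaces, choose such a corner at the least distance after a link of length at least $3$. The link preceding this corner does not have length $1$, by minimality. So by the observation it has the form $xb$.

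Let $(Pxb)$ be the word ending with this link, and transfer its marked corner at $x$. If $|P|=1$, we obtain a necklace with the links $Px$ and $b$, and with a leaf in the face of the middle corner before $Px$. This contradicts minimality. If $|P|=2$, we obtain a doubling of a necklace with a leaf in the small face, contrary to the observation. If $|P|\ge3$, the result is not on the list of Proposition~\ref{irr}.

(3) Let $C$ be a lollipop with the block $a_1\cdots a_k$, so that $k\ge5$. Suppose that a small face, or the face of the corner after the block in its host, has a leaf. A transfer at $x=a_{k-1}$, doubled if necessary, puts $x$ between $a_1$ and $a_2$ in the host. The result has a frozen and an open face but is not a lollipop, which is impossible. For even $k$ the second face is a puncture and so has a leaf. Hence $k$ is odd, there are two faces, and all leaves lie in the frozen one.

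By Proposition~\ref{irr}, a diagram with a face such that $L=r+1\ge3$ is reducible. Suppose that there are at least two leaves. We attach the first one after the last letter $f$ of a word of the circle and the second one at the end of the first, and we put the block directly after $\bar f$. We flip $f$ twice, apply Lemma~\ref{split}, and remove the new leaf. What remains has a puncture and a face with $L=r+2\ge5$. It is reducible by Proposition~\ref{irr}, because $g\ge2$. After removing another leaf we have $L=r+1\ge3$, and a third leaf can be removed. This contradicts the choice of $E$.

So there is at most one leaf, and $\phi_\Lambda$ is as in Theorem~\ref{T2}(3). By our assumption the quiver of $\Lambda$ has no oriented cycles. A frozen face gives an oriented cycle. Hence $D$ has a face $F$ with $L=r+1\ge3$, and $D$ has no leaf in $F$. Let $z$ be the word whose marked corner lies in the other face, and suppose that $z$ is not a leaf. Let $a,b$ be the thread of length $2$ in $F$. The quiver has a source and a sink, so some letter begins two words and some letter ends two words. These letters are not frozen, so they are $a$ and $b$, and $z=(ab)$. Flipping $a$ makes $z$ a leaf. After removing this leaf, the face $F$ shows that a second leaf can be removed. This again contradicts the choice of $E$.
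\end{proof}

By Proposition~\ref{irr}, $C$ is now closed, or one linear word, or bipartite with two words and an open face. The second case occurs exactly when $D$ is not bipartite and all $w<0$. The third occurs exactly when $D$ is bipartite, all $w\le0$, and at most one face has $w=0$. So $C'$ is of the same kind as $C$.

\begin{step}
We may assume that $C$ and $C'$ are not closed.
\end{step}

\begin{proof}
Deleting $x$ or $y$ from $H\oplus a$ creates a puncture of length $a$. The two resulting curves have winding number $\pm a$, meet once, and are disjoint from the curves in $H$. Hence $\delta=a$ in Proposition~\ref{normal}(2). Moreover, if all weights are divisible by $4$, then the Arf invariant is defined and distinguishes dissections of $K_2$ from dissections of $K_4$. Thus Proposition~\ref{normal} gives $C\sim C'$, unless $g\ge2$ and one of the collapses, say $C$, is in one of the situations below. In each of them condition (3) of Theorem~\ref{T1} fails, so every tile has a leaf.

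(1) \emph{$C$ is bipartite and its holes are two cyclic words.} We insert a leaf in the same tile of $C$ and of $C'$. Making it cyclic gives closed diagrams with three holes of weight $2$, and both have the normal form $K_2$. So $D\sim D'$ by Lemma~\ref{rot}.

(2) \emph{$C$ is hyperelliptic and is one cyclic word.} Then $C=[xyabRxyabR]$. We insert a leaf $p$ after the second $y$, flip $y$ and $x$, reflect $y$ and $x$, and flip $y$ and $x$ again. This gives $[abxyRpxyabR]$ together with $(p)$. The new trunk is not hyperelliptic.

(3) \emph{$C$ is hyperelliptic and has frozen letters.} Put $W=x_1\cdots x_n\bullet^s$, where $s\ge1$. After flips, $C$ is the polygon $WW$ with $n\ge4$, or has two tiles $W$ with $n\ge5$. If $s=1$ and $n$ has the least value, then $C$ is a dissection of $K_4$ with all weights divisible by $4$, and the first paragraph applies. We assume that this is not so, and look for a trunk which is not hyperelliptic.

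The words of $C$ contain two factors $x_1x_2x_3$. We insert a leaf $p$ after $x_1$ in one of them and flip $x_2,x_3,x_1,x_1$ backward. This gives $G+A$ with $A=x_2x_3p$. Here $G$ is obtained from $C$ by deleting $x_2$ and $x_3$ and moving one end of $x_1$ two steps back along its face.

We claim that, after flips, $G$ has a non-frozen letter $y$, with a side in every tile, whose deletion leaves a connected diagram without the hyperelliptic automorphism. If $C$ has one tile, then $n-3+s\ge3$, so the counts of $y=x_4$ in $G$ differ, and deleting $y$ leaves two punctures of different lengths. If $C$ has two tiles, then $G$ has tiles of lengths $n+s-4\ge3$ and $n+s$. By \eqref{tile} it is equivalent to a dissection of a polygon which is not hyperelliptic, and we take for $y$ the diagonal.

By Lemma~\ref{lift} these flips can be performed in the presence of $A$. We put $A$ directly after an occurrence of $y$, flip $y$ twice, and apply Lemma~\ref{split}, as in the proof of Proposition~\ref{irr}. The new trunk contains $G$ with $y$ deleted, so it is not hyperelliptic.
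\end{proof}

From now on Lemma~\ref{rot} applies to $C$ and $C'$. We use transfers in two ways.

First, let a face $F$ of length at least $3$ contain a marked corner, and let $F'\ne F$ have a leaf. We can make $F$ and $F'$ share a letter $x$. If $F'$ is a tile or is bounded by a cap, we choose a suitable dissection by Lemma~\ref{diss}, so that $x$ is a diagonal or the cap. If $F'$ is small, we realize it at a letter of $F$. After rotating the marked corners we can transfer one of them from $F$ to $F'$. This does not affect the dissected polygon, apart from its caps. Hence, if $g\ge2$ and $C^\circ$ is not hyperelliptic, then starting from the normal form we keep this property.

Second, let $C^\circ=H\oplus a$ with $a\ge3$, and let its only tile have a leaf. We rotate a marked corner to the place after the first side of $U$, so that the previous corner is unmarked, and transfer it at $y$. The chords $x$ and $y$ now have counts $a-2$ and $a$, so by Lemma~\ref{euclid}
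\begin{equation}\label{same}
H\oplus a\quad\text{is replaced by}\quad H\oplus\gcd(a,2,\nu(H)).
\end{equation}

\begin{step}
If $g\ge2$, then we may assume that neither $C^\circ$ nor $C'^\circ$ is hyperelliptic.
\end{step}

\begin{proof}
Let $C^\circ$ be hyperelliptic. Then condition (3) of Theorem~\ref{T1} fails, so the global dimension is finite. Some face has a leaf, since $\Lambda$ is neither a necklace algebra nor a two-path algebra. If there is one tile and it has a leaf, we use \eqref{same}. Otherwise we can transfer a marked corner from a tile to another face; here we use that a tile without marked corners has a leaf. This changes the weights of the tiles from $d\ge6$ to $d-2,2$, or from $d,d$ with $d\ge3$ to $d-2,d+2$ or to $d-2,d,2$. No hyperelliptic diagram has such weights.
\end{proof}

A distribution of the one or two marked corners of a trunk among the faces is \emph{admissible} if no face receives more than it has in $D$, and a face with $w=0$ receives at least one. By transfers we may give both $E$ and $E'$ any prescribed admissible distribution.

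\begin{step}
We may assume that $D$ is bipartite, $g\ge2$, the global dimension is finite, some face has a leaf, and no face has $w=0$.
\end{step}

\begin{proof}
If $D$ is not bipartite, then $C$ has one marked corner, and $C\sim C'$ by Proposition~\ref{normal} and Lemma~\ref{rot}. So let $D$ be bipartite. Then $g\ge1$. If $g=1$, then some face has $w=0$, because $\Lambda$ is not flat. If $g\ge2$, then the global dimension is finite, and some face has a leaf because $\Lambda$ is not a two-path algebra.

Suppose that a face has $w=0$. Then $C$ has one marked corner, or two adjacent ones in a face of length $4$. So by Lemma~\ref{rot} it is enough that $C^\circ$ and $C'^\circ$ have the same normal form. For $g=1$ this form is $H_0\oplus2$. Let $g\ge2$. If there are two admissible distributions, then for one of them some tile has weight $2$ modulo $4$, and the form is $K_2$. Otherwise there is only one further face, and it has a leaf. Then \eqref{same} replaces $K_4$ by $K_2$.
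\end{proof}

\begin{step}
We may assume that there is only one face.
\end{step}

\begin{proof}
Otherwise we put the marked corners $c_1$ and $c_2$ in different faces $F_1$ and $F_2$, of lengths $L_1\ge L_2\ge4$. Note that $L_i=2-w(F_i)$.

We claim that moving $c_1$ alone by four steps does not change the class of $C$. This is clear if $L_1=4$. Otherwise we write the normal form as $H\oplus2$ and choose a dissection in which $F_1$ contains the factor $xyUxy$. We move $xy$ once around $F_1$. By \eqref{flip} this reproduces $C^\circ$, with the sides of $F_1$ rotated by four places and the other tiles fixed. So the claim follows from Lemma~\ref{rot}.

Since $c_1$ and $c_2$ lie in different words, a normal form carries at most two classes of markings, related by moving $c_1$ two steps. It carries only one if $L_1$ or $L_2$ is not divisible by $4$. There are four cases.

(1) If both residues $0$ and $2$ of $w$ modulo $4$ occur, we choose $F_1$ and $F_2$ with different residues. The normal form is $K_2$, and there is one class of markings.

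(2) If all $w\equiv0\pmod4$ and there are at least three faces, the same conclusion holds, because a third tile has weight $2$ modulo $4$.

(3) Suppose that there are two faces and both have $w\equiv0\pmod4$. Each normal form carries one class of markings. We transfer a marked corner, at a diagonal $x$, into a face which has a leaf. Beforehand we place the other marked corner in the same position relative to $x$ in $C$ and in $C'$. Afterwards both normal forms are $K_2$, and the marked corners lie in one face at the same distance. So Lemma~\ref{rot} applies.

(4) If all $w\equiv2\pmod4$, then the normal form is $K_2$ and the Arf invariant is defined. Let $\alpha$ be the closed curve formed by the two sides following $c_1$. It passes forward through one word and backward through the other, so $q(\alpha)=1$. Moving $c_1$ two steps reverses exactly those passages through its word which cross $\alpha$. Hence it adds the intersection number with $\alpha$ to $q$, and changes the Arf invariant by $q(\alpha)=1$. So the markings of $C$ and $C'$ are in the same class.
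\end{proof}

We can now finish the proofs of Theorems~\ref{T1} and~\ref{T2}. The only face of $C$ has length $L=4g+2$, and its threads have odd lengths $l$ and $L-l$. By Proposition~\ref{normal} and Lemma~\ref{rot}, the class of $C$ is determined by a pair $(K_a,l)=(K_a,L-l)$ with $a\in\{2,4\}$. If the bar denotes the transferred corner, then the transfer in \eqref{same} acts on $K_4$ by
\[
xy\,s_1\,|\,s_2s_3\,xy\ \longmapsto\ xy\,s_3\,x\,s_1\,|\,s_2\,y.
\]
So $(K_4,l)\sim(K_2,l-2)$ for $3\le l\le L-3$. Taking the other marked corner between $s_2$ and $s_3$, we get $(K_4,1)\sim(K_2,3)$, which is the same relation for $l=L-1$. Replacing $l$ by $L+2-l$ gives $(K_2,l)\sim(K_4,l-2)$ as well. Hence both $C$ and $C'$ can be brought to $(K_2,1)$ or $(K_4,1)$. Placing the two adjacent marked corners outside the last factor $xyUxy$, we see as in Step~3 that these two diagrams have different Arf invariants. Therefore $D\sim D'$.

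\section{Necessity of the exceptions}\label{S5}

Let $\Gamma_k$ be the algebra of the diagram $(1\cdots k),(1\cdots k)$. We use Ni's theorem~\cite[Theorem 1.1]{Ni} that the endomorphism algebra of every tilting $\Gamma_k$-module is isomorphic to $\Gamma_k$.

\begin{proof}[Proof of Theorem~\ref{T3}]
The opposite of a necklace algebra is a necklace algebra, so it suffices to consider a tilting module $T$. Let $\mathcal A_i$ be the category of the projective modules belonging to the link $B_i$. It is the category of projective $\Gamma_{k_i}$-modules. Each of the two copies of $B_i$ defines a functor from $\mathcal A_i$ to vector spaces. This functor sends every indecomposable object to the field, the maps coming from that copy to the identity, and the maps coming from the other copy to zero. Let $F_i$ and $G_i$ correspond to the copies which begin and end a word, respectively. Then
\begin{equation}\label{hom}
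\Hom(P,Q)=\Hom(F_iP,G_{i+1}Q)\qquad(P\in\mathcal A_i,\ Q\in\mathcal A_{i+1}).
\end{equation}
Two such maps compose to zero, and there are no other maps between different links.

Let $f\colon P\to Q$ be the minimal projective presentation of $T$, and let $f_i\colon P_i\to Q_i$ be its components in $\mathcal A_i$. Since $f$ is injective, \eqref{hom} shows that $G_if_i$ is injective. Since $T$ has no self-extensions, the orbit of $f$ is dense in $\Hom(P,Q)$, so the orbit of $f_i$ is dense in $\Hom(P_i,Q_i)$. An automorphism of $\mathcal A_i$ fixes the objects and exchanges $F_i$ and $G_i$, hence $F_if_i$ is injective too. Consequently every map $P_i\to Q_{i+1}$ factors through $f_i$, and $f\simeq\bigoplus f_i$. Moreover, $f_i$ presents a tilting $\Gamma_{k_i}$-module, so its endomorphism algebra is $\Gamma_{k_i}$.

By \eqref{hom}, the maps from the summands of $f_i$ to the summands of $f_{i+1}$ are given by the same formula, with the functors $F_i'=\Coker F_i(-)$ and $G_{i+1}'=\Coker G_{i+1}(-)$. Let an indecomposable summand of $f_i$ have class $\sum x_b[P_b]$. Its Euler form is $(\sum x_b)^2=1$, so both $F_i'$ and $G_i'$ have dimension $\sum x_b=1$ on it. As images of $F_i$ and $G_i$ under a derived equivalence, $F_i'$ and $G_i'$ are indecomposable, and they are not isomorphic if $k_i\ge2$. For $k_i\ge3$ the only indecomposable representations of $\Gamma_{k_i}$ with all dimensions equal to $1$ are $F_i$ and $G_i$. For $k_i=2$ an automorphism of the Kronecker algebra takes any two different ones to $F_i$ and $G_i$. So the endomorphism algebra of $T$ has the same description as the original algebra.
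\end{proof}

The algebras $N(2,2,1,2,1,1)$ and $N(2,2,1,1,2,1)$ are flat, with invariant $[(1,3),(2,4),(3,5)]$ and $\delta=6$. The algebras $N(2,3,1)$ and $N(2,1,3)$ have genus $2$ and invariant $[(3,9)]$, and their diagrams are not bipartite. By Proposition~\ref{inv} the algebras in each pair are derived equivalent. Their quivers are not isomorphic, so by Theorem~\ref{T3} they are not tilting-cotilting equivalent. Thus neither the restriction in Theorem~\ref{T1}(2) nor exception (2) of Theorem~\ref{T2} can be omitted. The algebras in each pair are opposite to each other, whereas a gentle two-cycle algebra is always tilting-cotilting equivalent to its opposite~\cite{BM}.

\begin{thebibliography}{99}

\bibitem{Ami} C.~Amiot, \emph{The derived category of surface algebras: the case of the torus with one boundary component}, arXiv:1506.02410.

\bibitem{APS} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023); arXiv:1904.02555.

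\bibitem{AA} D.~Avella-Alaminos, \emph{Derived classification of gentle algebras with two cycles}, arXiv:0708.3839.

\bibitem{AAG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra 212 (2008), 228--243.

\bibitem{BMQS} A.~Barbieri, M.~M\"oller, Y.~Qiu and J.~So, \emph{Quadratic differentials as stability conditions: collapsing subsurfaces}, J. Reine Angew. Math. 810 (2024).

\bibitem{Bob} G.~Bobi\'nski, \emph{The derived equivalence classification of gentle two-cycle algebras}, arXiv:1509.08631.

\bibitem{BB} G.~Bobi\'nski and A.~B.~Buan, \emph{The algebras derived equivalent to gentle cluster tilted algebras}, arXiv:1009.1032.

\bibitem{BM} G.~Bobi\'nski and P.~Malicki, \emph{On derived equivalence classification of gentle two-cycle algebras}, arXiv:0708.3755.

\bibitem{Boi} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286.

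\bibitem{BG} J.~C.~Bustamante and V.~Gubitosi, \emph{Hochschild cohomology and the derived class of $m$-cluster tilted algebras of type $\mathbb A$}, arXiv:1201.4182.

\bibitem{CS} W.~Chang and S.~Schroll, \emph{A geometric realization of silting theory for gentle algebras}, arXiv:2012.12663.

\bibitem{CT} W.~Chang and Q.~Tang, \emph{Global-dimension spectra of gentle algebras}, arXiv:2611.12492.

\bibitem{CG} D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. 27 (2022).

\bibitem{Hap} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. 62 (1987), 339--389.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225.

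\bibitem{Ni} Z.~Ni, \emph{Derived equivalent gentle algebras which are not tilting-cotilting equivalent}, arXiv:2608.22929.

\bibitem{Opp} S.~Opper, \emph{On auto-equivalences and complete derived invariants of gentle algebras}, arXiv:1904.04859.

\bibitem{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{SZ} J.~Schr\"oer and A.~Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. 244 (2003), 515--530.

\bibitem{Sot} V.~Soto, \emph{Generalized Kauer moves and derived equivalences of Brauer graph algebras}, arXiv:2305.06019.

\bibitem{TW} H.~Tachikawa and T.~Wakamatsu, \emph{Applications of reflection functors for self-injective algebras}, in: Representation Theory I, Lecture Notes in Math. 1177, Springer, 1986, 308--327.

\end{thebibliography}

\end{document}
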